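\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title[Undecidable equational theories for Lie rings]{Cartier operators and undecidable equational theories for Lie rings and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely based variety of Lie rings whose equational theory is undecidable. This answers a question of Mal'cev from 1966, the remaining part of Problem 2.40 in the Kourovka Notebook. The variety is solvable, the undecidability already occurs for identities in two variables, and the construction works for Lie algebras over every finite field. In addition, the variety is not generated by its finite members, and the equational theory of its finite members is also undecidable. The proof evaluates identities on a triangular Lie algebra, where they become relations among Cartier functionals on a truncated polynomial ring.
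\end{abstract}

\maketitle

\section{Introduction and Background}

For associative rings, whether one identity implies another can be settled by looking at finite rings. Belov \cite{Belov} proved that varieties of associative rings are locally representable (see also \cite{BRV}). It follows that an identity which fails somewhere in such a variety already fails in a finite member of it \cite[Theorem 2.2]{BD}. An argument going back to McKinsey \cite{McK} then decides whether an identity follows from finitely many others: one enumerates the consequences and the finite rings side by side. For the commutative law, Bell and Danchev \cite{BD} gave an explicit algorithm. A central step in it is to evaluate identities on triangular rings over finite fields, where they become statements about commutative polynomials and their Frobenius twists, and to analyze these statements with Cartier operators.

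In this paper we turn to Lie rings, where a similar evaluation leads to the opposite conclusion. The \emph{equational theory} of a class of algebras is the set of identities that hold throughout the class, and a variety is \emph{finitely based} if it is defined by finitely many identities.

\begin{question}[Mal'cev]\label{q:M}
Is there a finitely based variety of Lie rings whose equational theory is undecidable?
\end{question}

This is part of Problem 2.40 from the 1966 issue of the Kourovka Notebook, which also asks about other classical algebraic systems and about quasi-identities. It is the only part of that problem still listed as open in the 2026 edition \cite[2.40(c)(3)(i)]{Kou}. Finitely based varieties with undecidable equational theory were found by Murski\u\i\ \cite{Mur} for semigroups and by Kle\u\i man \cite{Kle} for groups. The closest earlier result for rings that we know of is due to Popov \cite{Pop}, who found such a variety of anticommutative rings, without the Jacobi identity. For Lie algebras, Bokut' \cite{Bok} gave a finitely presented algebra with unsolvable word problem, and Vaughan-Lee \cite{VL} and Drensky \cite{Dre} gave varieties in positive characteristic with no finite basis. Neither kind of example answers Question \ref{q:M}, which concerns finitely many relations that must survive every substitution. We refer to \cite{KS} for a survey of this area.

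We show that Question \ref{q:M} has an affirmative answer.

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring with a finite residue field; for example, $R=\Z$ or $R=\F_q$. There is a finitely based variety $\mathcal V$ of solvable Lie $R$-algebras such that no algorithm decides whether a given Lie polynomial $f(x,y)$ with integer coefficients is an identity of $\mathcal V$. In other words, the free algebra of rank two in $\mathcal V$ has unsolvable word problem.
\end{thm}

Two is the least possible number of variables, since a Lie algebra with one generator is abelian. The theorem also has no analogue over infinite computable fields (Remark \ref{rem:infinite}). We deduce it from a more precise statement, which keeps track of finite models.

\begin{thm}\label{thm:PQ}
Let $q$ be a prime power and let $P,Q\subseteq\N$ be disjoint recursively enumerable sets. There are a finite set $\Sigma$ of Lie identities and a computable sequence of Lie polynomials $f_n(x,y)$, all with integer coefficients, such that the following hold:
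\begin{enumerate}
\item if $n\in P$, then $f_n=0$ holds in every Lie ring satisfying $\Sigma$;
\item if $n\notin P$, then $f_n=0$ fails in some Lie $\F_q$-algebra satisfying $\Sigma$;
\item if $n\in Q$, then $f_n=0$ fails in some finite Lie $\F_q$-algebra satisfying $\Sigma$.
\end{enumerate}
Moreover, every Lie ring satisfying $\Sigma$ is nilpotent-by-metabelian.
\end{thm}

As a consequence, the reduction to finite rings in \cite{BD} has no Lie analogue (Corollary \ref{cor:finite}). There is also a single identity $f(x,y)=0$ for which one cannot decide whether it follows from a given finite set of Lie identities (Corollary \ref{cor:fixed}).

The proof simulates a Minsky machine, storing the value $m$ of a counter as a monomial
$$(X_0X_1\cdots X_{md-1})^{q-1}$$
in a polynomial ring truncated at $q$-th powers, where $d$ is fixed. There are two difficulties. First, an identity meant for an empty counter tends to apply, after substitution, to a nonempty one. We prevent this by letting each entry of a counter act through a product of $q$ factors. Whatever is substituted into an empty entry is then raised to the $q$-th power and becomes a scalar. Second, finitely many identities must be able to produce unboundedly many new variables $X_r$. We achieve this by shifting the existing variables one at a time and inserting the new ones at the bottom.

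The use of Frobenius powers to limit the effect of substitutions is modelled on the counterexamples to Specht's problem of Belov \cite{Belov2}, Grishin \cite{Gri} and Shchigolev \cite{Shc}. Minsky machines are a standard tool for word problems in varieties \cite{KS}, and Umirbaev \cite{Umi} used them in differential polynomial rings. The only outside results that our proofs need are the basic facts about computability recalled in \S\ref{sec:appl}.

The paper is arranged as follows. In \S\ref{sec:alg} we introduce the Cartier functionals and a triangular Lie algebra $L$. In \S\ref{sec:id} we attach a finite set of identities to a counter machine and show that the steps of the machine follow from them. In \S\ref{sec:models} we show that suitable quotients of $L$ satisfy these identities, and in \S\ref{sec:appl} we prove the theorems and their corollaries. Throughout, $\N=\{0,1,2,\ldots\}$, modules are right modules, $a\ad b=[a,b]$, and $[a,b,c]=[[a,b],c]$. A \emph{Lie polynomial} is an element of a free Lie ring. If a Lie algebra $H$ acts on $Y$, then in $H\ltimes Y$ we have $[a,\gamma]=a\cdot\gamma$ for $a\in Y$ and $\gamma\in H$.

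\section{Cartier functionals and a triangular Lie algebra}\label{sec:alg}

We fix a power $q$ of a prime $p$ and an integer $\ell\ge1$, which will be the number of counters. We put
$$K=\F_q,\qquad F=\F_{q^2},\qquad d=2(q-1),\qquad k=(2\ell+1)q,\qquad \tau(t)=t^d-1,$$
and we choose $\omega\in F\setminus K$. Note that $d\ge2$ and that $\tau(\alpha t)=\tau(t)$ for $\alpha\in K^*$.

\subsection{Cartier functionals}
Let $M=K[t]$. The polynomials
$$g_{jd+i}=t^i\tau^j\qquad(0\le i<d,\ j\ge0)$$
form a basis of $M$, and $\tau g_r=g_{r+d}$. Let
$$A=F[X_0,X_1,X_2,\ldots]/(X_0^q,X_1^q,X_2^q,\ldots),$$
graded by total degree, and let $g\mapsto\widehat g$ be the $K$-linear map $M\to A$ sending $g_r$ to $X_r$. There are an $F$-algebra endomorphism $\sigma$ and an $F$-linear derivation $\partial$ of $A$ with
$$\sigma(\widehat g)=\widehat{\tau g},\qquad \partial(\widehat g)=\widehat{tg}\qquad(g\in M).$$
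Both preserve degree, and they commute, as one checks on the generators. We have $\sigma(X_r)=X_{r+d}$.

For $n\ge0$ let $\Pi_n=(X_0X_1\cdots X_{nd-1})^{q-1}$, and let
$$\Lambda_n(a)=\text{the coefficient of }\Pi_n\text{ in }a\qquad(a\in A).$$
Thus $\Lambda_n$ is the Cartier operator that selects the exponent $q-1$ in each of the first $nd$ variables, followed by evaluation at the origin (compare \cite[\S3.2]{BD}). In particular $\Lambda_0(a)$ is the constant term of $a$. For a given $a$, only finitely many of the $\Lambda_n(a)$ are nonzero. Since the Frobenius map is additive,
\begin{equation}\label{eq:frob}
a^q=\Lambda_0(a)^q\in F\qquad\text{for all }a\in A.
\end{equation}

\begin{lemma}\label{lem:cartier}
Let $a\in A$ and $n,s\ge0$.
\begin{enumerate}
\item[(a)] We have $\Lambda_n(\partial a)=0$.
\item[(b)] Let $y_1,\ldots,y_{sd}\in M$ and $\pi=(\widehat y_1\cdots\widehat y_{sd})^{q-1}$. Then $\Lambda_n(\pi)=1$ if $n=s$ and the $y_i$ form a basis of $M$ modulo $\tau^sM$. Otherwise $\Lambda_n(\pi)=0$.
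\item[(c)] If $y_1,\ldots,y_d$ form a basis of $M$ modulo $\tau M$ and $\pi=(\widehat y_1\cdots\widehat y_d)^{q-1}$, then
$$\Lambda_0(\pi\sigma(a))=0\qquad\text{and}\qquad\Lambda_{n+1}(\pi\sigma(a))=\Lambda_n(a).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a_n$ be the ideal of $A$ generated by the $X_r$ with $r\ge nd$, or equivalently by the $\widehat g$ with $g\in\tau^nM$. It is stable under $\partial$ and is killed by $\Lambda_n$. The component of degree $nd(q-1)$ of $A/\mathfrak a_n$ is spanned by $\Pi_n$.

For (a), it therefore suffices to show that $\partial\Pi_n\in\mathfrak a_n$. We have $tg_r=g_{r+1}$ if $d\nmid r+1$, and $tg_r=g_{r+1}+g_{r+1-d}$ otherwise. Since $d\ge2$, the element $\partial X_r$ is a sum of variables different from $X_r$. Hence each term of $\partial\Pi_n$ involves either the $q$-th power of a variable or the variable $X_{nd}$, and (a) follows.

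In (b), comparing degrees shows that $\Lambda_n(\pi)=0$ unless $n=s$. The class of $\pi$ modulo $\mathfrak a_s$ depends only on the $y_i$ modulo $\tau^sM$. It does not change if we permute the $y_i$, or multiply one of them by an element of $K^*$. Nor does it change if we add a multiple of one to another, because $\widehat y_j^{\,q}=0$ gives
$$(\widehat y_i+\alpha\widehat y_j)^{q-1}\,\widehat y_j^{\,q-1}=\widehat y_i^{\,q-1}\,\widehat y_j^{\,q-1}.$$
Modulo $\tau^sM$, these operations turn a basis into $g_0,\ldots,g_{sd-1}$, and they turn any other list into one containing $0$. This proves (b).

The first equation in (c) holds because $\pi$ has no constant term. By (b) we have $\pi=\Pi_1+\pi'$, where every monomial of $\pi'$ has degree less than $d(q-1)$ in the variables $X_0,\ldots,X_{d-1}$. These variables do not occur in $\sigma(a)$, so $\Lambda_{n+1}(\pi'\sigma(a))=0$. The second equation now follows from $\Pi_{n+1}=\Pi_1\sigma(\Pi_n)$.
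\end{proof}

\subsection{The algebra $L$}
Let $G=M\oplus KD$ be the metabelian Lie $K$-algebra with
$$[M,M]=0,\qquad [g,D]=tg\quad(g\in M).$$
Its derived algebra is $tM$. We use two $G$-modules, on both of which $G$ acts $F$-linearly. The first is $V=A$, with
\begin{equation}\label{eq:V}
a\cdot g=a\widehat g+g(0)a,\qquad a\cdot D=\partial a+\omega a.
\end{equation}
The second is $C=F[\xi]/(\xi^p)$, with
$$c\cdot g=(g(0)\xi+g'(0))\,c,\qquad c\cdot D=dc/d\xi,$$
where $g'$ is the derivative of the polynomial $g$. In each case the elements of $M$ act by commuting operators, and the commutator of the actions of $g$ and $D$ is multiplication by $\widehat{tg}$ or by $g(0)$, respectively. This is the action of $tg$, as required.

All tensor products below are over $F$. Let $T=\bigoplus_{i=0}^kV^{\otimes i}$ be the tensor algebra of $V$ modulo tensors of degree greater than $k$. The algebra $G$ acts on $T$ by derivations. We regard $N=\bigoplus_{i=1}^kV^{\otimes i}$ as a Lie algebra under the commutator. Then $Y=C\otimes T$ is a module over $G\ltimes N$, on which $G$ acts by the tensor product action and $N$ acts by right multiplication on $T$. Regarding $Y$ as an abelian Lie algebra, we define the Lie $K$-algebra
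$$L=(G\ltimes N)\ltimes Y,\qquad\text{with the ideal}\qquad J=N\oplus Y.$$
Since $G$ is metabelian, $L''\subseteq J$. If we give $V^{\otimes i}\subseteq N$ degree $i$ and $C\otimes V^{\otimes i}$ degree $i+1$, then $J$ is graded in degrees $1,\ldots,k+1$. Hence every commutator of $k+2$ elements of $J$ is zero.

For $\lambda\in L$ we write $\lambda_G$, $\lambda_V$ and $\lambda_C$ for its components in $G$, in $V\subseteq N$ and in $C=C\otimes V^{\otimes0}\subseteq Y$. The maps $\lambda\mapsto\lambda_G+\lambda_V$ and $\lambda\mapsto\lambda_G+\lambda_C$ are homomorphisms from $L$ onto $G\ltimes V$ and $G\ltimes C$. From the first of these and \eqref{eq:V} we get
\begin{equation}\label{eq:token}
[b,w]_V=b_V\,\widehat{w_G}\qquad(b\in J,\ w\in L').
\end{equation}
From the grading of $J$ we get
\begin{equation}\label{eq:top}
[\lambda,b_1,\ldots,b_k]=\lambda_C\otimes(b_1)_V\otimes\cdots\otimes(b_k)_V\qquad(\lambda\in Y,\ b_1,\ldots,b_k\in J).
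\end{equation}

To use \eqref{eq:top} we need Lie polynomials whose values always lie in $J$ and in $Y$. We define
$$u=[y,x],\qquad v=u(\ad x)^q(\ad y)-u(\ad x)(\ad y)^q,\qquad h=y(\ad u)^{kq+2}.$$

\begin{lemma}\label{lem:words}
For all $x,y\in L$ we have $v\in J$ and $h\in Y$. Moreover, if
\begin{equation}\label{eq:special}
x=D,\qquad y=1_M+1_V+1_C,
\end{equation}
where $1_M,1_V,1_C$ are the identity elements of the rings $M,A,C$, then $u_G=t$, $\Lambda_0(v_V)\ne0$ and $h_C=1_C$.
\end{lemma}

\begin{proof}
We have $u_G\in tM$, and $x$ and $y$ act on $M$ as multiplication by $\alpha t$ and $\beta t$ for some $\alpha,\beta\in K$. Thus $v_G=(\alpha^q\beta-\alpha\beta^q)t^{q+1}u_G=0$, and so $v\in J$.

To show that $h\in Y$, we work in $L/Y=G\ltimes N$. There $[y,u,u]\in N$, since $G$ is metabelian. Filter $N$ by the ideals $\bigoplus_{j\ge i}V^{\otimes j}$. On the $i$-th factor $V^{\otimes i}$ the element $u$ acts as $u_G$ does, namely as a sum of $i$ commuting operators, each of which multiplies one tensor factor by $\widehat{u_G}$. Since $\widehat{u_G}^{\,q}=0$, the $q$-th power of this sum is zero. There are $k$ factors, so $(\ad u)^{kq}$ kills $N$, and $h\in Y$.

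Now take $x,y$ as in \eqref{eq:special}. In $G\ltimes C$ we have $u=[1_M+1_C,D]=t$. Since $t$ commutes with $1_M$ and acts on $C$ as the identity, we get $u_G=t$ and $h_C=1_C$.

Finally, $\ker\Lambda_0$ is a submodule of $V$. On the quotient $F$, an element $g\in M$ acts as $g(0)$ and $D$ acts as $\omega$. Write the elements of $M\oplus F\subseteq G\ltimes F$ as pairs. Then
$$u=(t,\omega),\qquad(g,a)\ad x=(tg,\omega a),\qquad(g,a)\ad y=(0,a-g(0)).$$
Hence $\Lambda_0(v_V)=\omega^{q+1}-\omega^2$, which is nonzero because $\omega\notin K$.
\end{proof}

\section{Counter graphs and finite sets of identities}\label{sec:id}

A \emph{counter graph} $\Gamma$ is specified by a finite set $S$ of positive integers, called \emph{states}, a subset of \emph{accepting} states, and finitely many \emph{instructions}. Its vertices are the pairs $(s,\m)$ with $s\in S$ and $\m=(m_1,\ldots,m_\ell)\in\N^\ell$. A vertex is accepting if its state is. The edges are undirected, and they come from two kinds of instruction, where $s,s'\in S$, $1\le i\le\ell$, and $\mathbf e_i$ is the $i$-th unit vector:
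\begin{itemize}
\item $\mathrm{add}_i(s,s')$ joins $(s,\m)$ to $(s',\m+\mathbf e_i)$ for every $\m$;
\item $\mathrm{zero}_i(s,s')$ joins $(s,\m)$ to $(s',\m)$ for every $\m$ with $m_i=0$.
\end{itemize}

\subsection{Polynomials for the vertices}
We define Lie polynomials in $x$ and $y$ by
$$u_{jd+i}=u\,(\ad x)^i\,\tau(\ad x)^j\qquad(0\le i<d,\ j\ge0).$$
Then $u_{r+d}=u_r\tau(\ad x)$. Since $u=y\ad x$, each $u_r$ has the form $[z,x]$ for a Lie polynomial $z$.

For a finite list $W=(r_1,\ldots,r_j)$ of natural numbers, let
$$v[W]=[v,u_{r_1},\ldots,u_{r_j}],\qquad W^*=(r_j+d,\ldots,r_1+d),$$
where $v[W]=v$ if $W$ is empty. Let $E_0$ be the empty list, and let $E_1$ be the nondecreasing list containing each of $0,\ldots,d-1$ exactly $q-1$ times. Using juxtaposition for concatenation, put
$$E_{n+1}=E_1E_n^*,\qquad v_n=v[E_n].$$
By induction, $E_n$ consists of the numbers $0,\ldots,nd-1$, each occurring $q-1$ times.

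For $2\ell+1$ Lie polynomials $b_0,b_1,b_1',\ldots,b_\ell,b_\ell'$, we put
$$\langle b_0;b_1,b_1';\ldots;b_\ell,b_\ell'\rangle=h\,B(b_0)B(b_1)B(b_1')\cdots B(b_\ell)B(b_\ell'),$$
where $B(b)=(\ad b)(\ad v)^{q-1}$. This is a commutator of $h$ with $k$ further terms. To a vertex $c=(s,\m)$ we attach the two-variable polynomial
$$f_c(x,y)=\langle v_s;v,v_{m_1};\ldots;v,v_{m_\ell}\rangle.$$
So the first entry records the state, and each counter occupies a pair of entries.

\subsection{The identities}
Let $w=[z,x]$, where $z$ is a new variable. In the identities below, each of the letters $b_j,b_j'$ $(1\le j\le\ell)$ stands either for $v$ or for a double commutator $[[z_1,z_2],[z_3,z_4]]$ in four new variables of its own. A letter has the same meaning on both sides of an identity, and we include all of the finitely many choices. We write $\langle b_0;b,b'\rangle_i$ for the polynomial whose first entry is $b_0$, whose $i$-th pair is $b,b'$, and whose $j$-th pair is $b_j,b_j'$ for $j\ne i$.

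Let $\Sigma_\Gamma$ consist of the identities
\begin{align}
\langle v_s;[b_i,w],b_i'\rangle_i&=\langle v_s;b_i,[b_i',w\tau(\ad x)]\rangle_i&&\text{for all $s\in S$ and all $i$},\tag{I1}\\
\langle v_s;v,b_i'\rangle_i&=\langle v_{s'};b_i',v_1\rangle_i&&\text{for each }\mathrm{add}_i(s,s'),\tag{I2}\\
\langle v_s;v,v\rangle_i&=\langle v_{s'};v,v\rangle_i&&\text{for each }\mathrm{zero}_i(s,s'),\tag{I3}\\
\langle v_s;b_1,b_1';\ldots;b_\ell,b_\ell'\rangle&=0&&\text{for each accepting }s,\tag{I4}
\end{align}
together with
\begin{equation}
[\delta_1,\delta_2,\ldots,\delta_{k+2}]=0,\tag{I5}
\end{equation}
where the $\delta_j$ are double commutators in disjoint sets of variables. The set $\Sigma_\Gamma$ is finite and can be computed from $\Gamma$. The identity (I5) says that the second derived ideal is nilpotent of class at most $k+1$.

\begin{prop}\label{prop:derive}
If $c$ and $c'$ lie in the same component of $\Gamma$, then $f_c=f_{c'}$ holds in every Lie ring satisfying $\Sigma_\Gamma$. If this component contains an accepting vertex, then $f_c=0$ holds in every such ring.
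\end{prop}

\begin{proof}
We use only substitutions that fix $x$ and $y$. The polynomial
$$v=[\,u(\ad x)^q-u(\ad x)(\ad y)^{q-1},\,y\,]$$
is a commutator, and so is each $u_r$. Hence every $v[W]$ is either $v$ or a double commutator of Lie polynomials. We may therefore substitute arbitrary polynomials $v[W]$ for the letters $b_j,b_j'$, and any $u_r$ for $w$. In this proof the pairs that are not displayed are $v,v_{m_j}$ for $j\neq i$.

Taking $w=u_r$ in (I1) removes the last term $r$ from the list in the first entry of the $i$-th pair, and appends $r+d$ to the list in the second entry. By induction on the length of $W$, we obtain
\begin{equation}\label{eq:transfer}
\langle v_s;v[W],v[W']\rangle_i=\langle v_s;v,v[W'W^*]\rangle_i
\end{equation}
for all lists $W,W'$ and all $s\in S$. For an instruction $\mathrm{add}_i(s,s')$, the identities (I2) and \eqref{eq:transfer} now give
$$f_{(s,\m)}=\langle v_s;v,v_{m_i}\rangle_i=\langle v_{s'};v_{m_i},v_1\rangle_i=\langle v_{s'};v,v[E_1E_{m_i}^*]\rangle_i=f_{(s',\m+\mathbf e_i)}.$$
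For an instruction $\mathrm{zero}_i(s,s')$ and $m_i=0$, the identity (I3) gives $f_{(s,\m)}=f_{(s',\m)}$, since $v_0=v$. Thus $f_c$ is unchanged along every edge. Finally, (I4) gives $f_c=0$ when $c$ is accepting.
\end{proof}

\begin{example}
Take $q=2$ and $\ell=1$, with the single non-accepting state $1$ and the single instruction $\mathrm{add}_1(1,1)$. Then
$$v=[u,x,x,y]-[u,x,y,y],\qquad h=y(\ad u)^{14},\qquad v_1=[v,u,[u,x]],$$
and (I1) and (I2) read
\begin{align*}
[h,v_1,v,[b,w],v,b',v]&=[h,v_1,v,b,v,[b',[w,x,x]-w],v],\\
[h,v_1,v,v,v,b',v]&=[h,v_1,v,b',v,v_1,v].
\end{align*}
These identities make all of the polynomials $f_{(1,m)}$ equal. Proposition \ref{prop:model} below shows that they do not make them zero.
\end{example}

\section{Models for the identities}\label{sec:models}

In this section we prove the converse of the last assertion of Proposition \ref{prop:derive}. We fix a component $\Omega$ of $\Gamma$ that contains no accepting vertex.

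\subsection{A quotient of $L$}
Define an $F$-multilinear form on $A^{2\ell+1}$ by
$$\Psi(a_0;a_1,a_1';\ldots;a_\ell,a_\ell')=\sum_{(s,\m)\in\Omega}\Lambda_s(a_0)\prod_{j=1}^\ell\Lambda_{m_j}\bigl(\sigma(a_j)a_j'\bigr).$$
For given arguments, only finitely many terms of the sum are nonzero. Define a linear map $\Phi\colon V^{\otimes k}\to F$ as follows. Split the $k$ factors of a pure tensor into $2\ell+1$ consecutive blocks of length $q$, multiply the factors of each block in $A$, and apply $\Psi$ to the resulting products.

\begin{lemma}\label{lem:inv}
We have $\Phi(\theta\cdot\gamma)=0$ for all $\theta\in V^{\otimes k}$ and $\gamma\in G$. Consequently $I_\Omega=C\otimes\ker\Phi$ is an ideal of $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, the element $\gamma$ acts on $V$ as $a\mapsto\alpha\,\partial a+ea$ for some $\alpha\in K$ and $e\in A$. If the product of the factors in a block is $a$, then the action of $\gamma$ on that block replaces this product by $\alpha\,\partial a+qea=\alpha\,\partial a$. Since $\partial$ commutes with $\sigma$, the contributions of the two blocks in the $j$-th pair combine to give
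$$\sigma(\partial a_j)a_j'+\sigma(a_j)\partial a_j'=\partial\bigl(\sigma(a_j)a_j'\bigr).$$
Thus $\Phi(\theta\cdot\gamma)$ is a sum of products, each having a factor of the form $\Lambda_n(\partial a)$. It vanishes by Lemma \ref{lem:cartier}(a).

It follows that $I_\Omega$ is stable under $G$. It is killed by $J$, because it lies in the top degree of $J$.
\end{proof}

Write $\overline\Phi=\mathrm{id}\otimes\Phi\colon C\otimes V^{\otimes k}\to C$. The kernel of this map is $I_\Omega$.

\begin{prop}\label{prop:model}
The algebra $L/I_\Omega$ satisfies $\Sigma_\Gamma$. For $c\in\Omega$, the value of $f_c$ at the pair \eqref{eq:special} is nonzero in $L/I_\Omega$.
\end{prop}

\begin{proof}
The identity (I5) already holds in $L$. For the others, we assign arbitrary elements of $L$ to all of the variables. By Lemma \ref{lem:words} and the inclusion $L''\subseteq J$, we have $h\in Y$, and every entry occurring in (I1)--(I4) lies in $J$. By \eqref{eq:top}, both sides of each identity lie in $C\otimes V^{\otimes k}$. We must show that they have the same image under $\overline\Phi$.

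For $b\in J$ put $\widetilde b=b_V\,(v_V)^{q-1}\in A$. Then \eqref{eq:top} gives
\begin{equation}\label{eq:eval}
\overline\Phi\langle b_0;b_1,b_1';\ldots;b_\ell,b_\ell'\rangle=\Psi(\widetilde b_0;\widetilde b_1,\widetilde b_1';\ldots;\widetilde b_\ell,\widetilde b_\ell')\,h_C.
\end{equation}
The main point is that, by \eqref{eq:frob},
$$\nu:=\widetilde v=(v_V)^q=\Lambda_0(v_V)^q$$
is a scalar, whatever the values of $x$ and $y$. By \eqref{eq:token} and the commutativity of $A$,
\begin{equation}\label{eq:pi}
\widetilde{v_n}=\nu\pi_n,\qquad\text{where}\qquad\pi_n=\prod_{r<nd}\bigl(\widehat{(u_r)_G}\bigr)^{q-1}.
\end{equation}

Let $\alpha\in K$ be the coefficient of $D$ in $x_G$. Then
$$(u_{jd+i})_G=u_G\,(\alpha t)^i\,\tau(\alpha t)^j.$$
We call the pair $(x,y)$ \emph{regular} if $\alpha\ne0$ and the polynomial $u_G$ is coprime to $\tau$. We distinguish two cases.

\medskip
\emph{Case 1.} The pair $(x,y)$ is not regular.

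\medskip
Let $s\in S$, so that $s\ge1$. If $\alpha=0$, then $(u_1)_G=0$. If $u_G$ has a common factor with $\tau$, then all of the $(u_r)_G$ lie in a proper ideal of $M$ containing $\tau^sM$. In either event the $(u_r)_G$ with $r<sd$ do not form a basis modulo $\tau^sM$. By Lemma \ref{lem:cartier}(b), $\Lambda_n(\pi_s)=0$ for all $n$. Every bracket $\langle\cdots\rangle$ in (I1)--(I4) has first entry $v_s$ for some $s\in S$. So by \eqref{eq:eval}, both sides of each identity are sent to zero.

\medskip
\emph{Case 2.} The pair $(x,y)$ is regular.

\medskip
Now $(u_{jd+i})_G=\alpha^iu_G\,g_{jd+i}$, and $u_G$ is a unit modulo every power of $\tau$. Hence for each $s\ge0$ the $(u_r)_G$ with $r<sd$ form a basis modulo $\tau^sM$. By Lemma \ref{lem:cartier}(b),
\begin{equation}\label{eq:delta}
\Lambda_n(\pi_s)=1\ \text{ if }n=s,\qquad\Lambda_n(\pi_s)=0\ \text{ if }n\ne s.
\end{equation}
Fix $i$, and for $s\in S$ and $m\ge0$ put
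$$\rho(s,m)=\sum_{\substack{\m\,:\,(s,\m)\in\Omega\\ m_i=m}}\ \prod_{j\ne i}\Lambda_{m_j}\bigl(\sigma(\widetilde b_j)\widetilde b_j'\bigr).$$
Then \eqref{eq:eval}, \eqref{eq:pi} and \eqref{eq:delta} give, for all $b,b'\in J$,
\begin{equation}\label{eq:reg}
\overline\Phi\langle v_s;b,b'\rangle_i=\nu\sum_{m\ge0}\rho(s,m)\,\Lambda_m\bigl(\sigma(\widetilde b)\widetilde b'\bigr)\,h_C.
\end{equation}
We check the four families of identities in turn.

For (I1), we have $(w\tau(\ad x))_G=\tau w_G$, because $\alpha\ne0$. By \eqref{eq:token}, the arguments of $\Lambda_m$ in \eqref{eq:reg} for the two sides are
$$\sigma\bigl(\widetilde b_i\,\widehat{w_G}\bigr)\,\widetilde b_i'\qquad\text{and}\qquad\sigma(\widetilde b_i)\,\widetilde b_i'\,\widehat{\tau w_G}.$$
These are equal by the definition of $\sigma$.

For (I2), the instruction $\mathrm{add}_i(s,s')$ implies that $(s,\m)\in\Omega$ if and only if $(s',\m+\mathbf e_i)\in\Omega$. Hence $\rho(s,m)=\rho(s',m+1)$ for all $m$. The left and right sides of (I2) are sent to
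$$\nu^2\sum_{m\ge0}\rho(s,m)\Lambda_m(\widetilde b_i')\,h_C\qquad\text{and}\qquad\nu^2\sum_{m\ge0}\rho(s',m)\Lambda_m\bigl(\pi_1\sigma(\widetilde b_i')\bigr)\,h_C.$$
These are equal by Lemma \ref{lem:cartier}(c).

For (I3), the argument of $\Lambda_m$ is the scalar $\nu^2$ on both sides, so only $m=0$ contributes. The two sides are sent to $\nu^3\rho(s,0)h_C$ and $\nu^3\rho(s',0)h_C$. These are equal, because the instruction $\mathrm{zero}_i(s,s')$ gives $\rho(s,0)=\rho(s',0)$.

For (I4), we have $\rho(s,m)=0$ for all $m$, since $\Omega$ has no accepting vertex.

\medskip
Thus $L/I_\Omega$ satisfies $\Sigma_\Gamma$. Finally, by Lemma \ref{lem:words} the pair \eqref{eq:special} is regular, with $\nu\ne0$ and $h_C=1_C$. For $c=(s,\m)\in\Omega$, equations \eqref{eq:eval}, \eqref{eq:pi} and \eqref{eq:delta} give
$$\overline\Phi(f_c)=\nu^{2\ell+1}\,\Psi(\pi_s;1,\pi_{m_1};\ldots;1,\pi_{m_\ell})\,1_C=\nu^{2\ell+1}\,1_C\ne0.$$
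This completes the proof.
\end{proof}

\subsection{Finite quotients}
When the component is finite, the model can be taken finite as well.

\begin{prop}\label{prop:finite}
If $\Omega$ is finite and $c\in\Omega$, then $f_c=0$ fails in some finite Lie $K$-algebra satisfying $\Sigma_\Gamma$.
\end{prop}

\begin{proof}
Choose $r$ at least as large as every state and every counter value occurring in $\Omega$, and put $M_0=t^2\tau^rM$. This is an ideal of finite index in $G$. Let $\mathfrak a$ be the ideal of $A$ generated by the $\widehat g$ with $g\in M_0$. It is stable under $\partial$ and $\sigma$, and it is killed by $\Lambda_n$ for all $n\le r$. The ring $A/\mathfrak a$ is finite, being generated over $F$ by finitely many nilpotent elements.

Let $\mathfrak b\subseteq N$ be the span of the pure tensors having a factor in $\mathfrak a$. This is a $G$-stable two-sided ideal of finite index in $T$. Since $M_0\subseteq t^2M$, the elements of $M_0$ kill $C$ and map $V$ into $\mathfrak a$, so they map $T$ into $\mathfrak b$. It follows that
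$$I=M_0\oplus\mathfrak b\oplus(C\otimes\mathfrak b)$$
is an ideal of finite index in $L$.

The map $\Phi$ vanishes on $\mathfrak b\cap V^{\otimes k}$. Indeed, if one factor of a pure tensor lies in $\mathfrak a$, then every term in the corresponding value of $\Psi$ has a factor $\Lambda_n(a)$ with $a\in\mathfrak a$ and $n\le r$. Therefore
$$(I+I_\Omega)\cap(C\otimes V^{\otimes k})=I_\Omega.$$
So the nonzero value of $f_c$ found in Proposition \ref{prop:model} remains nonzero in the finite quotient $L/(I+I_\Omega)$ of $L/I_\Omega$.
\end{proof}

\section{Mal'cev's problem and finite Lie rings}\label{sec:appl}

A \emph{Minsky machine} has finitely many counters, which hold natural numbers, and finitely many states, some of which are halting. Each non-halting state $s$ carries exactly one command, of one of two forms:
\begin{itemize}
\item add one to counter $i$ and go to state $s'$;
\item if counter $i$ is zero, go to state $s'$; otherwise subtract one from it and go to state $s''$.
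\end{itemize}
We use two classical facts. First, every partial recursive function is computed by such a machine \cite[Chapter 11]{Min}. Hence for disjoint recursively enumerable sets $P,Q$ there is a machine with two halting states, \emph{accept} and \emph{reject}, which behaves as follows when started in state $1$ with counters $(n,0,\ldots,0)$. It accepts if $n\in P$, rejects if $n\in Q$, and otherwise runs forever. Second, there are disjoint recursively enumerable sets $P,Q$ that are \emph{recursively inseparable}, meaning that no recursive set contains $P$ and is disjoint from $Q$ \cite[\S7.7]{Rog}.

\begin{proof}[Proof of Theorem \ref{thm:PQ}]
Take a machine for $P$ and $Q$ as above. We first equip it with a clock. Add one new counter, initially zero, and for each state $s$ add a new state $s^\circ$. Redirect every transition into $s$ so that it enters $s^\circ$, and give $s^\circ$ the command to add one to the clock and go to $s$. This does not change which inputs are accepted or rejected.

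Let $\ell$ be the number of counters of the new machine. We form a counter graph $\Gamma$ on the same states, with \emph{accept} as the only accepting state. A command of the first form gives the instruction $\mathrm{add}_i(s,s')$. A command of the second form gives the two instructions $\mathrm{zero}_i(s,s')$ and $\mathrm{add}_i(s'',s)$. The edges of $\Gamma$ are then exactly the steps of the machine, with their directions forgotten.

Every vertex has at most one successor, so two vertices lie in the same component if and only if the runs starting from them meet. Let $c_n=(1,(n,0,\ldots,0))$, and let $\Omega_n$ be its component. Since halting vertices have no successor, $\Omega_n$ contains an accepting vertex if and only if $n\in P$.

Suppose that $n\in Q$. Then the run from $c_n$ ends at a rejecting vertex $c^*$, and $\Omega_n$ is the set of vertices whose runs end at $c^*$. The clock never decreases, and it increases at every second step. So if its value at $c^*$ is $j$, then every run ending at $c^*$ has at most $2j+1$ steps. Each vertex has finitely many neighbours, and hence $\Omega_n$ is finite.

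Now put $\Sigma=\Sigma_\Gamma$ and $f_n=f_{c_n}$. Statements (1), (2) and (3) follow from Propositions \ref{prop:derive}, \ref{prop:model} and \ref{prop:finite}, respectively. The last assertion follows from (I5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\F_q$ be a finite residue field of $R$. Apply Theorem \ref{thm:PQ} to a recursively inseparable pair $P,Q$, and let $\mathcal V$ be the variety of Lie $R$-algebras defined by $\Sigma$. Every Lie $R$-algebra is a Lie ring, and every Lie $\F_q$-algebra is a Lie $R$-algebra. Hence $f_n(x,y)$ is an identity of $\mathcal V$ if and only if $n\in P$. Since $P$ is not recursive, the result follows.
\end{proof}

We may replace $\Sigma$ by a single identity: move all terms to one side, write the identities in disjoint sets of variables, and add them. Thus Question \ref{q:M} has an affirmative answer even for varieties of Lie rings defined by one identity.

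We next compare Lie rings with the associative rings of \cite{BD}.

\begin{cor}\label{cor:finite}
Let $R$ be $\Z$ or a finite field, and let $\mathcal V$ be the variety constructed in the proof of Theorem \ref{thm:main}.
\begin{enumerate}
\item Every subclass of $\mathcal V$ that contains all finite members of $\mathcal V$ has undecidable equational theory.
\item Some identity in two variables holds in every finite member of $\mathcal V$ but does not hold in $\mathcal V$. In particular, the free algebra of rank two in $\mathcal V$ is not residually finite.
\end{enumerate}
\end{cor}

\begin{proof}
For a class as in (1), the set of $n$ such that $f_n=0$ holds in the class contains $P$ and is disjoint from $Q$. Therefore it is not recursive.

For (2), let $Q'$ be the set of $n$ such that $f_n=0$ fails in some finite member of $\mathcal V$. Since $\Sigma$ is finite, the finite members of $\mathcal V$ can be listed, and so $Q'$ is recursively enumerable. It is disjoint from $P$. As $P$ is recursively enumerable but not recursive, there is some $n\notin P\cup Q'$. The identity $f_n=0$ has the required property.
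\end{proof}

In \cite[Theorem 1.1]{BD} the conclusion $[X,Y]=0$ is fixed, and the input is the finite set of hypotheses. For Lie rings, problems of this form can also be undecidable.

\begin{cor}\label{cor:fixed}
There is a Lie polynomial $f(x,y)$ such that no algorithm decides whether a given finite set of identities forces a Lie ring to satisfy $f=0$.
\end{cor}

\begin{proof}
Take $q=2$ and a machine with $\ell$ counters that accepts a nonrecursive set $P$. For each $n$, precede it by $n$ new commands that add one to the first counter, and renumber the states so that the initial state is $1$. Let $\Gamma_n$ be the counter graph of the resulting machine. The polynomial $f=f_{(1,(0,\ldots,0))}$ depends only on $q$ and $\ell$. By Propositions \ref{prop:derive} and \ref{prop:model}, the set $\Sigma_{\Gamma_n}$ implies $f=0$ if and only if $n\in P$.
\end{proof}

\begin{remark}\label{rem:infinite}
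It is well known that nothing similar happens over an infinite computable field. There the ideal of consequences of a finite set of identities is graded. Each of its components in a given finite set of variables has a finite spanning set that can be computed, so membership is a question of linear algebra. Together with Theorem \ref{thm:main}, this shows that a computable field admits a finitely based variety of Lie algebras with undecidable equational theory if and only if the field is finite.
\end{remark}

Our construction leaves two natural cases untouched. The derived ideal of $L$ is not nilpotent, so the examples say nothing about nilpotent-by-abelian varieties. They also cannot settle the direct Lie analogue of \cite[Theorem 1.1]{BD}, because all of the varieties above contain nonabelian metabelian algebras.

\begin{question}
Is there an algorithm that decides whether a finite set of identities forces a Lie ring to be abelian? Does every finitely based variety of nilpotent-by-abelian Lie rings have decidable equational theory?
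\end{question}

\end{document}
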